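\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\def\ep{\varepsilon}
\def\la{\lambda}
\def\Om{\Omega}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\ee{{\mathrm e}}
\def\EE{{\mathcal E}}
\def\MM{{\mathcal M}}
\def\NN{{\mathcal N}}
\def\TT{{\mathcal T}}
\def\CC{{\mathcal C}}
\def\II{{\mathcal I}}
\def\BB{{\mathcal B}}
\def\OO{{\mathcal O}}
\def\RR{{\mathcal R}}
\def\QQ{{\mathcal Q}}
\def\DD{{\mathcal D}}
\def\TTT{\mathscr{T}}
\def\ga{\vec{\gamma}}
\def\na{\vec{\nabla}}
\def\x{\vec{x}}
\def\y{\vec{y}}
\def\z{\vec{z}}
\def\f{\vec{f}}
\def\g{\vec{g}}
\def\p{\vec{p}}
\def\q{\vec{q}}
\def\n{\vec{n}}
\def\uu{\vec{u}}
\def\E{\vec{E}}
\def\zz{\vec{\zeta}}
\def\A{\boldsymbol{A}}
\newcommand\bs[1]{{\boldsymbol{#1}}}
\newcommand\assump[1]{{\rm\textbf{#1}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
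\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{knowntheorem}{Theorem}
\renewcommand{\theknowntheorem}{\Alph{knowntheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Melnikov chaos in piecewise-smooth planar systems\\ when the perturbation moves the saddle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a planar system $\dot{\x}=\f(\x)+\ep\g(t,\x,\ep)$ in which $\f$ jumps across a curve $\Om^0$ and has a loop homoclinic to a saddle $\vec0\in\Om^0$. Calamai, Franca and Posp\'{\i}\v{s}il proved that sign changes of the Melnikov function produce chaos, provided that $\g$ vanishes at the saddle and that a geometric condition excludes sliding close to it.

We remove both restrictions, working with Filippov solutions. Under the geometric condition, chaos occurs whatever the values of $\g$ at the saddle are. Without it, where chaos was known to be obstructed, we find an explicit open sector $\CC$ with the following property: the Melnikov condition implies chaos for all the perturbations with $\g(t,\vec0,0)$ in a given compact set if and only if this set lies in $\CC$.

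Examples show that, when $\g$ does not vanish at the saddle, sliding cannot be avoided in general, a sequence of symbols need not determine the solution, and our bound on the phases of the loops is attained.
\end{abstract}

{\bf Keywords: Melnikov theory, Filippov systems, chaos, sliding, homoclinic trajectories, boundary equilibria.}

\section{Introduction}

This paper is about chaos close to a homoclinic loop whose saddle lies on a discontinuity curve. The system we study is
\begin{equation}\label{PS}\tag{PS}
\dot{\x}=\f^\pm(\x)+\ep\g(t,\x,\ep),\qquad \x\in\Om^\pm .
\end{equation}
Here $\Om\subset\R^2$ is open, $0$ is a regular value of $G:\Om\to\R$, $\Om^\pm=\{\pm G>0\}$, $\Om^0=\{G=0\}$, and $\ep>0$ is small. The origin belongs to $\Om^0$ and is a saddle for both $\f^+$ and $\f^-$. For $\ep=0$ a trajectory $\ga(t)$ leaves it through $\Om^-$, crosses $\Om^0$ transversely at $t=0$, and returns through $\Om^+$. We ask when the sign changes of the Melnikov function $\MM$ yield solutions which follow $\ga$, or wait near the origin, according to an arbitrary sequence of two symbols.

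For smooth systems the answer goes back to Melnikov \cite{Me} and Palmer \cite{Pa}; degenerate zeros of $\MM$ are treated in \cite{BF02}. Fe\v{c}kan \cite{Fe} allowed small multivalued perturbations of a smooth system. For discontinuous $\f$ and a saddle \emph{away} from $\Om^0$, chaos was obtained in any dimension by Battelli and Fe\v{c}kan \cite{BF10,BF11}. The recent homoclinic theorems of Buzzi, Santana and Silva \cite{BSS} also keep the saddle away from the discontinuity.

If $\vec0\in\Om^0$, the homoclinic trajectory persists \cite{CaFr}, but chaos is more delicate. Franca and Posp\'{\i}\v{s}il \cite{FrPo} discovered that it is generically impossible when the eigenvectors are placed so that sliding occurs close to the origin. For the other configuration (condition \assump{F2} below) Calamai, Franca and Posp\'{\i}\v{s}il \cite{CFP}, building on \cite{CFP1,CFP2}, proved that chaos does occur. Their theorem is our starting point.

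This picture rests on the hypothesis $\g(t,\vec0,\ep)\equiv\vec0$. In a smooth system the hypothesis costs nothing, since one can translate the small bounded solution to the origin. In \eqref{PS} the translation would move $\Om^0$, so the restriction is real: it excludes every non-zero forcing term which depends on $t$ only. If we drop it, the saddles of $\f^\pm$ are replaced by two different solutions, each of which may cross $\Om^0$ or lie on the wrong side of it. Sliding may appear even under \assump{F2}, and the stable and unstable leaves of the origin, used throughout \cite{CFP}, are no longer available.

We assume neither this hypothesis nor \assump{F2}. From the linear parts of $\f^\pm$ we compute an open convex cone $\CC$, which is the whole plane if \assump{F2} holds and a sector with vertex $\vec 0$ otherwise. We prove that the Melnikov condition implies chaos whenever $\g(t,\vec0,0)$ stays in a compact subset of $\CC$, and that no other compact set has this property. Thus under \assump{F2} the vanishing of $\g$ is superfluous. Without \assump{F2}, the perturbations considered so far sit at the vertex of $\CC$, and a push in a suitable direction removes the obstruction of \cite{FrPo}.

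The proof follows a solution along $\ga$ until its distance from the origin is of order $\ep$. There we rescale by $\ep$, as is customary for boundary equilibria \cite{dB}, and we obtain a forced piecewise linear system. We study it by means of two piecewise linear functions, related to the Li\'enard form of \cite{FPT}. The main step is to show that every connected family of solutions which enters across the stable direction has a member which leaves along $\ga$. When \assump{F2} fails, this comes from a pair of differential inequalities which survive sliding. The loops are then joined by the method of stretching along paths of Papini and Zanolin \cite{PZ}; a related argument with paths appears in \cite{CFP}.

In \S\ref{S2} we give the hypotheses and state Theorems \ref{main}, \ref{nochaos} and \ref{iff}. The motion along $\ga$ is described in \S\ref{S3} and the passage close to the origin in \S\ref{S4}. The theorems are proved in \S\ref{S5}. In \S\ref{S6} we obtain a semi-conjugacy with the Bernoulli shift together with periodic solutions, and \S\ref{S7} contains the examples.

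\section{Statement of the main results}\label{S2}

\subsection{Basic assumptions, constants and notation}

Let $\f^\pm$ and $G$ be of class $C^r_b$ on $\Om$, $r>1$, and put $\alpha=\min\{r-1,1\}$. A \emph{solution} is a Filippov solution \cite{Fi}: an absolutely continuous function which, for a.e.\ $t$, satisfies \eqref{PS} if $\x(t)\in\Om^\pm$, and whose derivative is a convex combination of the two right-hand sides if $\x(t)\in\Om^0$. Sliding is allowed on both attracting and repelling parts of $\Om^0$. We write (PS$\pm$) for the two equations in \eqref{PS}, each considered on the whole of $\Om$.

As in \cite{CFP}, $\vec a^*\vec b$ is the scalar product, $\vec a\wedge\vec b=a_1b_2-a_2b_1$, and $B(D,\beta)$ is the open $\beta$-neighborhood of $D$. We set $\A^\pm=\bs{f_x^\pm}(\vec0)$ and $\n=\na G(\vec0)$. The following hypotheses are in force everywhere.

\begin{description}
\item[\assump{F0}] $\vec0\in\Om^0$, $\f^\pm(\vec0)=\vec0$, and $\A^\pm$ has eigenvalues $\la_s^\pm<0<\la_u^\pm$.
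\item[\assump{F1}] The corresponding eigenvectors $\vec v_s^\pm$, $\vec v_u^\pm$ are not orthogonal to $\n$. We orient them towards $\Om^\pm$.
\item[\assump{K}] For $\ep=0$ there is a solution $\ga$ homoclinic to $\vec0$, with $\ga(t)\in\Om^\pm$ for $\pm t>0$ and $(\na G(\ga(0)))^*\f^\pm(\ga(0))>0$.
\item[\assump{G0}] $\g$ is continuous, bounded and uniformly Lipschitz in $\x$ on $\R\times\Om\times[0,1]$, and
$\omega_g(\ep):=\sup_{t,\x}\|\g(t,\x,\ep)-\g(t,\x,0)\|\to0$ as $\ep\to0$.
\end{description}
In \cite{CFP} the function $\g$ is $C^r_b$ and two more conditions are imposed.
\begin{description}
\item[\assump{F2}] The half-lines spanned by $\vec v_u^+$ and $\vec v_u^-$ separate $\vec v_s^+$ from $\vec v_s^-$.
\item[\assump{G}] $\g(t,\vec0,\ep)\equiv\vec0$.
\end{description}
We do not assume them. We put $\bs\Gamma=\ga(\R)\cup\{\vec0\}$ and
\[
\p(t)=\g(t,\vec0,0),\qquad
\varkappa=\min\Big\{\alpha,\frac{\la_u^+}{|\la_s^+|},\frac{|\la_s^-|}{\la_u^-}\Big\},\qquad
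\varpi=\varpi(\ep)=\omega_g(\ep)+\ep^{\varkappa}.
\]
The Melnikov function is the one of \cite{CFP}, namely $\MM=\MM^-+\MM^+$ with
\begin{equation}\label{mel}
\MM^\pm(\tau)=c_\perp^\pm\int_{\pm\theta>0}e^{-\int_0^\theta\tr\bs{f_x^\pm}(\ga(s))ds}\,\f^\pm(\ga(\theta))\wedge\g(\tau+\theta,\ga(\theta),0)\,d\theta ,
\end{equation}
where $c_\perp^\pm=\|\na G(\ga(0))\|/[(\na G(\ga(0)))^*\f^\pm(\ga(0))]$.

\subsubsection*{The cone $\CC$}
Let $\uu$ be a unit vector orthogonal to $\n$ and let $c^\pm=\n^*\A^\pm\uu$. By \assump{F1}, $c^\pm\ne0$; we orient $\uu$ so that $c^+>0$. Expanding $\uu$ in eigenvectors, one sees that $c^+>0$ means that $\vec v_u^+$ lies between $\uu$ and $\vec v_s^+$, while $c^->0$ means that $\vec v_s^-$ lies between $\uu$ and $\vec v_u^-$. Hence \emph{\assump{F2} is equivalent to $c^->0$}.

For $\la\in\R$ define the linear forms $l_\la^\pm$ by $l_\la^\pm(\uu)=1$, $l_\la^\pm(\A^\pm\uu)=\la$. Evaluating on the basis $\uu,\A^\pm\uu$ and using the Cayley--Hamilton theorem we find
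\begin{equation}\label{forms}
l_\la^\pm(\y)-l_{\la'}^\pm(\y)=(\la-\la')\frac{\n^*\y}{c^\pm},\qquad
l_0^\pm(\A^\pm\y)=|\det\A^\pm|\,\frac{\n^*\y}{c^\pm}.
\end{equation}
For $\la=\la_s^\pm,\la_u^\pm$ these forms are left eigenvectors of $\A^\pm$, and we denote them by $l_s^\pm$, $l_u^\pm$.

If $c^-<0$, by \eqref{forms} there is exactly one $\mu\in\R$ such that $l_\mu^+=l_\mu^-=:l_\mu$. It is the eigenvalue of the unperturbed sliding motion at the origin, see \eqref{slide}. In this case we set
\[
\la_*=\min\{\la_s^+,\mu\},\qquad \la^*=\max\{\la_u^-,\mu\},\qquad
\NN=\frac{l^+_{\la_*}}{|\la_*|}+\frac{l^-_{\la^*}}{\la^*}.
\]
Now we define
\begin{equation}\label{cone}
\CC=\begin{cases}
\R^2 & \text{if \assump{F2} holds},\\
\{\p\mid \n^*\p<0<\NN(\p)\} & \text{if \assump{F2} fails and $\mu\ne0$},\\
\{\p\mid \n^*\p<0<\NN(\p),\ l_\mu(\p)<0\} & \text{if \assump{F2} fails and $\mu=0$}.
\end{cases}
\end{equation}
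This cone is never empty. Indeed $\NN(\uu)>0=\n^*\uu$, and for $\mu=0$ the form $\NN$ is a combination of $l_\mu$ and $-\n^*$ with positive coefficients.

\subsection{Recurrence assumptions and statement of the main results}

Our recurrence hypothesis is equivalent to the weakest one in \cite{CFP}.
\begin{description}
\item[\assump{P1}] For some $\bar c>0$, on every half-line $\MM$ takes values larger than $\bar c$ and values smaller than $-\bar c$.
\end{description}
A sequence $\TT=(T_j)_{j\in\Z}$, equipped with intervals $[a_j,b_j]\ni T_{2j}$, is called \emph{$(K,\ep)$-admissible} if, for every $j$,
\begin{gather}
\MM(a_j)\MM(b_j)<0,\qquad |\MM(a_j)|,\,|\MM(b_j)|\ge K\varpi(\ep),\label{adm1}\\
T_{2j+1}-b_j\ge\frac{|\ln\ep|}{|\la_s^+|}+K,\qquad a_j-T_{2j-1}\ge\frac{|\ln\ep|}{\la_u^-}+K.\label{adm2}
\end{gather}
The only role of \assump{P1} is to provide such sequences for all small $\ep$. Given $\ee\in\EE=\{0,1\}^\Z$, we consider the following property of a solution $\x:\R\to\Om$.
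\begin{description}
\item[$\mathbf{C_e}$] If $\ee_j=1$, there is $\tau_j\in[a_j,b_j]$ such that $\x(\tau_j)\in\Om^0$ and
\[
\|\x(t)-\ga(t-\tau_j)\|\le K\ep\qquad\text{for }t\in[T_{2j-1},T_{2j+1}].
\]
If $\ee_j=0$, then $\|\x(t)\|\le K\ep$ on the same interval.
\end{description}
We say that \eqref{PS} \emph{has Melnikov chaos} if there are $K,\ep_0>0$ such that, for every $0<\ep\le\ep_0$, every $(K,\ep)$-admissible $\TT$ and every $\ee\in\EE$, some solution has property $\mathbf{C_e}$.

\begin{theorem}\label{main}
Assume \assump{F0}, \assump{F1}, \assump{K}, \assump{G0} and \assump{P1}. Suppose that $\p(t)$ belongs for all $t$ to a compact set $P\subset\CC$; this is automatic if \assump{F2} holds. Then \eqref{PS} has Melnikov chaos, and the solutions can be chosen so that $|\MM(\tau_j)|\le K\varpi(\ep)$ whenever $\ee_j=1$. The constant $K$ depends only on the unperturbed system, on $P$, and on the bound and the Lipschitz constant of $\g$.
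\end{theorem}

If $\mu\neq0$, the next result covers every vector outside the closure of $\CC$. It says that not even two consecutive loops are possible there.

\begin{theorem}\label{nochaos}
Assume \assump{F0}, \assump{F1}, \assump{K}, and that \assump{F2} fails. Let $\p_0$ satisfy $\n^*\p_0>0$ or $\NN(\p_0)<0$. Then there is $\delta>0$ with the following property. If $\g$ satisfies \assump{G0} and $\sup_t\|\p(t)-\p_0\|\le\delta$, there are $\beta,\ep_0>0$ such that, for $0<\ep\le\ep_0$, no solution meets $\Om^0\cap B(\ga(0),\beta)$ twice without leaving $B(\bs\Gamma,\beta)$ in between.
\end{theorem}

Together they lead to a characterization.

\begin{theorem}\label{iff}
Assume \assump{F0}, \assump{F1}, \assump{K}, and let $P\subset\R^2$ be compact. System \eqref{PS} has Melnikov chaos for every $\g$ satisfying \assump{G0}, \assump{P1} and $\g(\R,\vec0,0)\subset P$ if and only if $P\subset\CC$.
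\end{theorem}

\begin{remark}\label{compare}
Theorems 2.6, 2.8 and 2.14 of \cite{CFP} require gaps $T_{j+1}-T_j$ which exceed the length of the intervals $[a_j,b_j]$ by $K_0(1+\nu)|\ln\ep|$, where $K_0(1+\nu)\ge3(1/\la_u^-+1/|\la_s^+|)$. So their sequences are admissible for small $\ep$. Under \assump{F2} and \assump{G} there is no sliding near $\bs\Gamma$ \cite[Remark 2.3]{CFP}, and Theorem \ref{main} gives back the chaotic solutions of \cite{CFP}.

If $\g$ is $C^2_b$ and the $T_{2j}$ are uniformly non-degenerate zeros of $\MM$, we may take $b_j-a_j=O(\ep^\varkappa)$, so that $\tau_j-T_{2j}=O(\ep^\varkappa)$. Under \assump{F2}, \assump{G} and $r\ge2$, \cite[Theorem 2.6]{CFP} gives $O(\ep)$ even when $\varkappa<1$. Without \assump{G} that estimate is false: in Example \ref{ex2} the order $\ep^\varkappa$, with $\varkappa=1/2$, is attained.
\end{remark}

\begin{remark}\label{window}
Suppose that \assump{F2} fails and $\mu<0$. For a given admissible sequence, the proof uses $\p(t)\in P$ only when
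\[
t-|\ln\ep|/|\la_s^+|\in[a_j-K,b_j+K]\quad\text{for some }j.
\]
Hence a forcing which visits $\CC$ for long enough may produce chaos even if its mean is zero, see Example \ref{ex1}. We do not classify the individual functions $\p(t)$ which take values both inside and outside $\CC$.
\end{remark}

\section{Preliminary construction and lemmas}\label{S3}

The symbols $O(\cdot)$ and $o(\cdot)$ refer to $\ep\to0$. They may depend on the constants already fixed, but they are uniform with respect to all the times involved. A \emph{subpath} is the restriction of a path to a compact interval.

\subsection{Tubes around the homoclinic trajectory}

Let $\zz_0$ be the unit tangent to $\Om^0$ at $\ga(0)$ for which $\f^\pm(\ga(0))\wedge\zz_0=1/c_\perp^\pm$. Let $\zz^\pm(\theta)$, $\pm\theta\ge0$, solve the variational equation along $\ga$ with $\zz^\pm(0)=\zz_0$. By Liouville's formula, the integrand of \eqref{mel}, multiplied by $c_\perp^\pm$, is the second coordinate of $\g(\tau+\theta,\ga(\theta),0)$ in the basis $\dot{\ga}(\theta),\zz^\pm(\theta)$. Put
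\[
\E_s^+=e^{-\la_s^+\theta}\dot{\ga},\quad \E_u^+=e^{-\la_u^+\theta}\zz^+,\qquad
\E_u^-=e^{-\la_u^-\theta}\dot{\ga},\quad \E_s^-=e^{-\la_s^-\theta}\zz^- .
\]
The matrix $\bs{f_x^\pm}(\ga(\theta))$ tends exponentially to $\A^\pm$. By Levinson's theorem \cite[Ch.~3, Theorem 8.1]{CL}, the variational equation has two solutions asymptotic to $e^{\la_s^\pm\theta}\vec v_s^\pm$ and $e^{\la_u^\pm\theta}\vec v_u^\pm$. So $\E_s^\pm$ and $\E_u^\pm$ tend to non-zero multiples of $\vec v_s^\pm$ and $\vec v_u^\pm$ as $\theta\to\pm\infty$, and they form a bounded basis with bounded inverse. Moreover
\begin{equation}\label{zpm}
\z^+:=\lim_{\theta\to+\infty}e^{-\la_s^+\theta}\ga(\theta),\qquad
\z^-:=\lim_{\theta\to-\infty}e^{-\la_u^-\theta}\ga(\theta)=\frac{\E_u^-(-\infty)}{\la_u^-}
\end{equation}
are positive multiples of $\vec v_s^+$ and $\vec v_u^-$.

Given a \emph{reference time} $\tau$, we write a solution of (PS$\pm$), for $\pm(t-\tau)\ge0$, as
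\[
\x(t)=\ga(\theta)+\ep\big[\sigma(t)\E_s^\pm(\theta)+\xi(t)\E_u^\pm(\theta)\big],\qquad\theta=t-\tau .
\]
It is \emph{in the $\varrho$-tube} when $|\sigma|,|\xi|\le\varrho$. There
\begin{equation}\label{tube}
\dot\sigma=\la_s^\pm\sigma+k_s,\quad \dot\xi=\la_u^\pm\xi+k_u,\quad
k_s\E_s^\pm+k_u\E_u^\pm=\g(t,\ga(\theta),0)+O(\varpi).
\end{equation}
Let $\underline\la$ be the least modulus of the four eigenvalues. Fix $\varrho_0\ge1$ so that the coordinates of $\g(t,\ga(\theta),0)$ in the bases $\E_s^\pm,\E_u^\pm$ are bounded by $\underline\la\varrho_0/4$. Then $|\MM^\pm|\le\varrho_0/4$. For each $\varrho\ge\varrho_0$ and small $\ep$, we have $|k_s|,|k_u|\le\underline\la\varrho_0/2$ in the $\varrho$-tube.

The first lemma is an instance of Wa\.zewski's principle.

\begin{lemma}\label{waz}
Let $\varrho\ge\varrho_0$ and let $\ep$ be small. Let the reference time, two times $t'<t''$, and a point $\x(t')$ of the $\varrho$-tube vary along a path. Denote by $\hat\xi$ the value of $\xi$ at the first time in $[t',t'']$ when $|\xi|=\varrho$, or at $t''$ if there is no such time. Suppose that $\hat\xi$ takes both values $\pm\varrho$. Then along some subpath the solutions stay in the tube on $[t',t'']$, and $\xi(t'')$ equals $-\varrho$ at one end and $\varrho$ at the other.
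\end{lemma}

\begin{proof}
By \eqref{tube}, $|\sigma|$ has negative derivative where $|\sigma|=\varrho$, and $|\xi|$ has positive derivative where $|\xi|=\varrho$. So solutions leave the tube only through $|\xi|=\varrho$, and $\hat\xi$ is continuous. Take a subpath with $\hat\xi=-\varrho$ and $\hat\xi=\varrho$ at its ends and $|\hat\xi|<\varrho$ inside. Inside, the solutions stay in the tube and $\hat\xi=\xi(t'')$. Both facts extend to the ends by continuity.
\end{proof}

\begin{lemma}\label{side}
For each $\varrho$ there is $\Lambda_0(\varrho)\ge1$ such that the following holds for small $\ep$. Let a solution of {\rm(PS$\pm$)} with $\x(\tau)\in\Om^0$ stay in the $\varrho$-tube between $\tau$ and $\tau+\theta$, where $\pm\theta>0$. If $e^{\la_s^+\theta}\ge\Lambda_0\ep$, respectively $e^{\la_u^-\theta}\ge\Lambda_0\ep$, then $\x(\tau+\theta)\in\Om^\pm$.
\end{lemma}

\begin{proof}
By \assump{K}, $G(\x(t))$ has positive derivative for $|t-\tau|\le\theta_0$, with $\theta_0>0$ independent of $\ep$. For $|\theta|\ge\theta_0$, by \eqref{zpm} and \assump{F1}, $\pm G(\ga(\theta))$ is at least a positive constant times the exponential in the statement. Finally $|G(\x(\tau+\theta))-G(\ga(\theta))|\le C\varrho\ep$.
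\end{proof}

\subsection{Reaching and leaving a neighborhood of the origin}

Close to the origin we straighten $\Om^0$ and rescale, setting
\[
\y=\frac1\ep\Big[\x+\big(G(\x)-\n^*\x\big)\frac{\n}{\|\n\|^2}\Big].
\]
Then $\n^*\y=G(\x)/\ep$, and \eqref{PS} becomes
\begin{equation}\label{inner}
\dot{\y}=\A^\pm\y+\q^\pm(t,\y),\qquad\pm\n^*\y>0 .
\end{equation}
For bounded $\y$ we have $\y=\x/\ep+O(\ep^\alpha)$ and $\q^\pm=\p(t)+O(\varpi)$. We call $\R\uu$ \emph{the line}, and $\{\n^*\y>0\}$, $\{\n^*\y<0\}$ the \emph{upper} and the \emph{lower} half-plane. Define
\[
U(\y)=l_u^\pm(\y),\qquad S(\y)=l_s^\pm(\y)\qquad\text{for }\pm\n^*\y\ge0 .
\]
These functions are continuous, and $U=S=w$ at $\y=w\uu$. Let $\iota=-\sign c^-$. By \eqref{forms}, $U-S$ is positive in the upper half-plane and has the sign $\iota$ in the lower one. For $R>0$ and $H\ge R+2$ we introduce the compact sets
\begin{gather*}
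\II=\{\n^*\y\ge0,\ -R\le S\le0,\ S+1\le U\le R\},\\
\BB=\{|S|\le R+1,\ |U|\le H\},\qquad
\OO=\{\y\in\BB\mid\n^*\y\le0,\ U=\iota H\}.
\end{gather*}
Solutions will arrive in $\II$, wait in $\BB$ and leave through the segment $\OO$. Neither $\II$ nor $\BB\cap\{|U|=H\}$ meets the line.

We denote by $\vec Q(d)$ the point of $\Om^0$ near $\ga(0)$ such that $\zz_0^*(\vec Q(d)-\ga(0))=\ep d$.

\begin{proposition}\label{Pin}
Given $\kappa>0$, there are $\varrho$, $\Lambda\ge1$, $R\ge2\kappa$ and $C_1$ such that the following holds for small $\ep$. Define $\ell$ by $e^{\la_s^+\ell}=\Lambda\ep$. Let $\DD$ be the closed set of the pairs $(\tau,d)$, $|d|\le\varrho_0/2$, for which the solution of {\rm(PS$+$)} with $\x(\tau)=\vec Q(d)$ stays in the $\varrho$-tube on $[\tau,\tau+\ell]$.
\begin{itemize}
\item[(a)] If $(\tau,d)\in\DD$, then $\x(t)\in\Om^+$ on $]\tau,\tau+\ell]$, $\y(\tau+\ell)\in\II$, and $|d+\MM^+(\tau)|\le C_1\varpi$.
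\item[(b)] Suppose that along a path in the strip $|d|\le\varrho_0/2$ the function $d+\MM^+(\tau)$ takes a value below $-C_1\varpi$ and a value above $C_1\varpi$. Then there is a subpath in $\DD$ with $U(\y(\tau+\ell))\le-2\kappa$ at one end and $U(\y(\tau+\ell))\ge2\kappa$ at the other.
\end{itemize}
\end{proposition}

\begin{proof}
Choose $\varrho\ge\varrho_0$ with $\varrho\,|l_u^+(\E_u^+(\infty))|\ge3\kappa$. For $(\tau,d)\in\DD$,
\[
\y(\tau+\ell)=\Lambda\z^++\sigma\E_s^+(\infty)+\xi\E_u^+(\infty)+o(1),\qquad|\sigma|,|\xi|\le\varrho .
\]
Since $S(\z^+)<0=U(\z^+)$, these points lie in $\II$ if we choose first $\Lambda\ge\Lambda_0(\varrho)$ and then $R$ large enough. At these points $U=\xi\, l_u^+(\E_u^+(\infty))+o(1)$. Lemma \ref{side} gives $\x(t)\in\Om^+$.

For any pair in the strip, $\xi(\tau)=d+O(\ep^\alpha)$ and $\sigma(\tau)=O(\ep^\alpha)$. As long as the solution is in the tube, integration of \eqref{tube} gives
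\begin{equation}\label{melin}
e^{-\la_u^+\theta}\,[\xi(\tau+\theta)+\varsigma]=d+\MM^+(\tau)+O(\varpi),\qquad|\varsigma|\le\varrho_0/4 ,
\end{equation}
where $e^{-\la_u^+\theta}\varsigma$ is the contribution of $[\theta,\infty[$ to $\MM^+(\tau)$. As $e^{-\la_u^+\ell}=O(\ep^\varkappa)$, the choice $\theta=\ell$ completes the proof of (a). Take $C_1$ larger than the constant implicit in \eqref{melin} as well. If $|d+\MM^+(\tau)|>C_1\varpi$, the solution leaves the tube before $\tau+\ell$, and by \eqref{melin} at that moment $\xi$ has the sign of $d+\MM^+(\tau)$. So (b) follows from Lemma \ref{waz}.
\end{proof}

\begin{proposition}\label{Pout}
Given $R$, there are $H\ge R+2$ and $C_2$ such that the following holds for small $\ep$. A solution of {\rm(PS$-$)} with $\y(t_1)\in\OO$ stays in $\Om^-$ until a time $\tau'$, when it meets $\Om^0$ transversely at a point $\vec Q(d')$. The pair $(\tau',d')$ depends continuously on $(t_1,\y(t_1))$,
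\[
\Big|\tau'-t_1-\frac{|\ln\ep|}{\la_u^-}\Big|\le C_2,\qquad|d'-\MM^-(\tau')|\le C_2\varpi,
\]
and $\|\x(t)-\ga(t-\tau')\|\le C_2\ep$ on $[t_1,\tau']$.
\end{proposition}

\begin{proof}
We keep the solution fixed and vary the reference time. Write $\y(t_1)=H'\z^-+\sigma_1\E_s^-(-\infty)$. Here $H'=H/|U(\z^-)|$, and $|\sigma_1|\le\varrho-1$ for some $\varrho\ge\varrho_0$ which depends on $R$ but not on $H$. Choose $H$ so that $H'-\la_u^-(\varrho+1)\ge\Lambda_0(\varrho)$. For $|a|\le\varrho+1$ define $\tau$ by
\[
e^{\la_u^-(t_1-\tau)}=\ep(H'-\la_u^-a).
\]
By \eqref{zpm}, $\xi(t_1)=a+o(1)$ and $\sigma(t_1)=\sigma_1+o(1)$. Restrict $a$ to an interval on which $\xi(t_1)$ goes from $-\varrho$ to $\varrho$ within $[-\varrho,\varrho]$, and apply Lemma \ref{waz} with $t'=t_1$, $t''=\tau$. Along the resulting subpath
\[
G(\x(\tau))=\ep\,\xi(\tau)\,(\na G(\ga(0)))^*\f^-(\ga(0))+O(\ep^{1+\alpha})
\]
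changes sign. So it vanishes for some $\tau=\tau'$, and then $\xi(\tau')=O(\ep^\alpha)$. By Lemma \ref{side}, $\tau'$ is the first time when the solution meets $\Om^0$. The intersection is transverse by \assump{K}, which gives the continuity. Finally $d'=\sigma(\tau')+O(\ep^\alpha)$, and \eqref{tube} yields $\sigma(\tau')=\MM^-(\tau')+O(\varpi)$, because $e^{\la_s^-(\tau'-t_1)}=O(\ep^\varkappa)$.
\end{proof}

\section{A connection argument close to the origin}\label{S4}

We now consider \eqref{inner} on the whole plane, with continuous $\q^\pm$ such that $\|\q^\pm(t,\y)-\p(t)\|\le\delta\le1$. Throughout the section we assume that
\begin{equation}\label{cases}
\text{either}\quad c^->0,\qquad\text{or}\quad c^-<0,\ \ \mu\le0,\ \ \p(t)\in P,
\end{equation}
with $P\subset\CC$ compact. The case $\mu>0$ will follow by reversing time. In the second alternative we take $\delta$ so small that, for some $\nu>0$,
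\begin{equation}\label{nu}
\n^*\q^\pm\le-2\nu,\qquad\text{and also}\quad l_\mu(\q^\pm)\le-\nu\ \text{ if }\mu=0 .
\end{equation}

\subsection{Filippov solutions}

A solution satisfies a.e.
\[
\dot{\y}=[\chi\A^++(1-\chi)\A^-]\y+\q,\qquad\q=\chi\q^++(1-\chi)\q^-,
\]
where $\chi=1$ in the upper half-plane, $\chi=0$ in the lower one, and $0\le\chi\le1$ on the line. Put $N=1+\sup\|\g\|$, so that $\|\q\|\le N$. We write $U(t)$, $S(t)$ for $U(\y(t))$, $S(\y(t))$. Off the line,
\begin{equation}\label{US}
\dot U=\la_u^\pm U+l_u^\pm(\q),\qquad\dot S=\la_s^\pm S+l_s^\pm(\q).
\end{equation}
Two absolutely continuous functions have the same derivative a.e.\ on the set where they agree. Hence $\n^*\dot{\y}=0$ at almost every time when $\y=w\uu$ is on the line. If $c^->0$, this forces $|w|\le N\|\n\|/\min\{c^+,c^-\}$. If $c^-<0$, comparing $U$ and $S$ with $l_\mu(\y)$ we obtain
\begin{equation}\label{slide}
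\dot U=\dot S=\mu w+l_\mu(\q)\qquad\text{for a.e.\ $t$ such that }\y(t)=w\uu .
\end{equation}
So we can fix $\kappa$, depending only on $N$ and on the unperturbed system, such that off the line
\begin{equation}\label{hyp}
\frac{d|U|}{dt}\ge1\ \text{ if }|U|\ge\kappa,\qquad\frac{d|S|}{dt}\le-1\ \text{ if }|S|\ge\kappa ,
\end{equation}
and such that, if $c^->0$ or $\mu<0$, \eqref{hyp} holds at almost all times. Let $R\ge2\kappa$ and $H\ge R+2$.

\begin{lemma}\label{block}
Let $\y$ be a solution with $\y(t_0)\in\II$.
\begin{itemize}
\item[(a)] If $U(t_0)\ge2\kappa$, then $\y$ stays in the upper half-plane for $t\ge t_0$.
\item[(b)] Suppose that, for some $\bar t>t_0$,
\begin{equation}\label{exit}
\n^*\y(\bar t)\le0,\qquad\iota U(\bar t)\ge H .
\end{equation}
Then $|S|\le R$ on $[t_0,\bar t]$, and $\y\in\OO$ at the first time when $|U|=H$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) While $\y$ is in the upper half-plane, \eqref{hyp} gives $U\ge2\kappa$ and $S\le\kappa$. So $\y$ cannot reach the line, where $U=S$.

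(b) If $c^->0$ or $\mu<0$, the bound on $S$ follows from \eqref{hyp}. Let $\mu=0$, so that $\iota=1$. By \eqref{nu} and \eqref{slide}, $\dot U=\dot S<0$ a.e.\ on the line. Hence $\dot S<0$ a.e.\ where $S\ge\kappa$, and so $S\le R$. Likewise $\dot U<0$ a.e.\ where $U\le-\kappa$. Since $U(\bar t)\ge H$, we must have $U\ge-\kappa$ on $[t_0,\bar t]$. Thus $\y$ is off the line whenever $S<-\kappa$, and \eqref{hyp} gives $S\ge-R$.

After the first time when $|U|=H$, and up to $\bar t$, the function $|U|$ increases and exceeds $|S|$. So $\y$ remains in one open half-plane. By \eqref{exit} it is the lower one, and $U$ has the sign $\iota$.
\end{proof}

When \assump{F2} fails we use the set
\[
\RR=\{\n^*\y<0\}\cup\{w\uu\mid w\le0\}.
\]
We regard a solution on $[t_0,T]$ as a pair $(t_0,\y)$, with $\y$ extended as a constant for $t\le t_0$, and we use the topology of uniform convergence.

\begin{lemma}\label{trap}
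Let $c^-<0$. A solution which enters $\RR$ stays there. For fixed $T$, the \emph{transition time} $\TTT=\inf\{t\mid\y(t)\in\RR\}$, set equal to $T$ if $\RR$ is not reached, is continuous on the set of solutions on $[t_0,T]$ with $\y(t_0)\in\II$. Moreover, almost everywhere,
\begin{align}
\tfrac{d}{dt}\,l_\la^+(\y)&\ge l_\la^+(\A^+\y+\q)&&\text{for }t<\TTT,\ \la\le\mu,\label{ineq+}\\
\tfrac{d}{dt}\,l_\la^-(\y)&\ge l_\la^-(\A^-\y+\q)&&\text{for }t>\TTT,\ \la\ge\mu.\label{ineq-}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{nu} and $c^-<0<c^+$,
\begin{equation}\label{normal}
\begin{aligned}
\n^*(\A^+\y+\q^+)&\le-\nu&&\text{near each point $w\uu$ with }w\le0,\\
\n^*(\A^-\y+\q^-)&\le-\nu&&\text{near each point $w\uu$ with }w\ge0.
\end{aligned}
\end{equation}
Suppose that a solution leaves $\RR$, and let $\hat t$ be the infimum of the later times when it is outside. Then $\y(\hat t)=w\uu$. If $w<0$, the solution cannot enter the upper half-plane near $\hat t$, so it stays in $\RR$. If $w=0$, then $\n^*\y$ is strictly decreasing near $\hat t$, with the same conclusion. If $w>0$, then just before $\hat t$ the solution is in the lower half-plane and $\n^*\y$ decreases, so it cannot reach the line. Each case is contradictory.

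Now let $\y_k\to\y$, and let $h>0$ be small. Suppose that $t<T$ and $\y(t)\in\RR$. We claim that $\y_k(t+h)\in\RR$ for large $k$. This is clear if $\n^*\y(t)<0$, and also if $\y(t)=\vec0$, since then $\n^*\y(t+h)<0$. If $\y(t)=w\uu$ with $w<0$, it holds because, by \eqref{normal}, $\y_k$ cannot stay in the upper half-plane during all of $[t,t+h]$.

Suppose instead that $\y(t)\notin\RR$. We claim that $\y_k(t-h)\notin\RR$ for large $k$. This is clear if $\n^*\y(t)>0$. If $\y(t)=w\uu$ with $w>0$, then $\y_k(t-h)\in\RR$ would keep $\y_k$ in the lower half-plane on $[t-h,t]$, and \eqref{normal} would give $\n^*\y_k(t)\le-\nu h$. The two claims prove that $\TTT$ is continuous.

Off the line, \eqref{ineq+} and \eqref{ineq-} are equalities. At $\y=w\uu$, with $\vec\jmath=(\A^+-\A^-)\uu$, we have
\[
\dot{\y}=\A^+\y+\q-(1-\chi)w\vec\jmath=\A^-\y+\q+\chi w\vec\jmath .
\]
Since $l_\mu(\vec\jmath)=0$, formula \eqref{forms} gives $l_\la^\pm(\vec\jmath)=(\la-\mu)(c^+-c^-)/c^\pm$. This number is non-positive in both \eqref{ineq+} and \eqref{ineq-}. It remains to note that $w>0$ before $\TTT$ and $w\le0$ after $\TTT$.
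\end{proof}

The next proposition is the only place in the construction where the inequality $\NN>0$ is used.

\begin{proposition}\label{key}
There are $\delta,L>0$, depending only on the unperturbed system, $N$, $P$, $R$ and $H$, with the following property. Let $t_*\in\R$. Let $\mathcal K$ be a connected set of solutions on intervals $[t_0,t_*+L]$, with $t_0\le t_*$ and $\y(t_0)\in\II$. Assume that $U(t_0)\le-2\kappa$ for one member and $U(t_0)\ge2\kappa$ for another. Then some member satisfies \eqref{exit}.
\end{proposition}

\begin{proof}
Call $\y_-$ and $\y_+$ the two given members. If $c^->0$, then along $\y_-$ we have $\dot U\le-1$ and $|S|\le R$. At time $t_0+H$ we get $U\le-H<S$, which implies \eqref{exit}.

Let $c^-<0$. While $\y_-$ is in the upper half-plane, $\dot U\le-1$ and $U>S\ge-R$. So it reaches a point $w\uu\in\RR$, with $-R\le w<0$, by the time $t_*+R$.

\emph{Case $\mu\le\la_s^+$.} Here $l^+_{\la_*}=l^-_\mu$, so by \eqref{forms}
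\[
\NN=\Big(\frac1{|\mu|}+\frac1{\la_u^-}\Big)\,l_0^- .
\]
Thus $l_0^-(\q)$ has a positive lower bound if $\delta$ is small. After the transition time, \eqref{ineq-} and \eqref{forms} give $\frac{d}{dt}l_0^-(\y_-)\ge l_0^-(\q)$. Since $U\ge l_0^-$ on $\RR$, the solution $\y_-$ reaches $U\ge H$ within a bounded time.

\emph{Case $\la_s^+<\mu\le0$.} Here $\NN=l_s^+/|\la_s^+|+l_u^-/\la_u^-$. Let $m=\min_P\NN>0$, and let $\phi$, $\psi$ be the solutions bounded on $\R$ of
\[
\dot\phi=\la_s^+\phi+l_s^+(\p(t)),\qquad\dot\psi=\la_u^-\psi+l_u^-(\p(t)).
\]
Their bounds depend only on $N$ and on the unperturbed system, and
\[
\phi-\psi=\NN(\p(t))-\frac{d}{dt}\Big(\frac{\phi}{|\la_s^+|}+\frac{\psi}{\la_u^-}\Big).
\]
Integrating we see that, if $L_1\ge R$ is large enough, there is $\hat t\in[t_*+L_1,t_*+2L_1]$ with $\phi(\hat t)-\psi(\hat t)\ge3m/4$.

Take $L>2L_1$. The transition time of $\y_-$ is at most $t_*+R$, and that of $\y_+$ is $t_*+L$ by Lemma \ref{block}(a). Since $\mathcal K$ is connected, some member has transition time $\hat t$. Along it, \eqref{ineq+} and \eqref{ineq-} give
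\begin{align*}
\tfrac{d}{dt}(S-\phi)&\ge\la_s^+(S-\phi)-C\delta&&\text{for }t_0<t<\hat t,\\
\tfrac{d}{dt}(U-\psi)&\ge\la_u^-(U-\psi)-C\delta&&\text{for }t>\hat t.
\end{align*}
If $L_1$ is large and $\delta$ is small, the first inequality yields $S(\hat t)\ge\phi(\hat t)-m/4$. At time $\hat t$ the solution is on the line, so $U(\hat t)=S(\hat t)\ge\psi(\hat t)+m/2$. If $C\delta\le\la_u^-m/4$, the second inequality shows that from then on $U-\psi$ grows with speed at least $\la_u^-m/4$. Hence $U\ge H$ after a bounded time, while $\y\in\RR$.
\end{proof}

\subsection{Regularization}

Filippov solutions need not be unique, so we approximate them in order to work with maps. Let $(\mathrm I_\eta)$ be the equation obtained from \eqref{inner} by convolution in $\y$ with an even, non-negative smooth mollifier supported in $B(\vec0,\eta)$. Its solutions are unique and global. On a bounded time interval, those with bounded initial data are uniformly bounded and uniformly Lipschitz. Their uniform limits as $\eta\to0$ are solutions of \eqref{inner}, by the convergence theorem for approximate solutions \cite[\S7]{Fi}.

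Fix $t_{**}\le t_*$ and $T>t_*+L+1$. We say that a datum $(t_0,\y_0)\in[t_{**},t_*]\times\II$ \emph{passes at time $t_1\le T$} if the corresponding solution of $(\mathrm I_\eta)$ stays in $\BB$ on $[t_0,t_1]$ and $\y(t_1)\in\OO$.

\begin{proposition}\label{Pmid}
Let $\eta$ be small enough, depending on the equation and on $t_{**},t_*,T$. The passing data form a compact set, on which $(t_1,\y(t_1))$ is well defined and continuous. Every path of data with $U\le-2\kappa$ at one end and $U\ge2\kappa$ at the other has a subpath of passing data, with $t_1\le t_*+L+1$ at one end and $t_1=T$ at the other.
\end{proposition}

\begin{proof}
For small $\eta$, the function $|U|$ has positive derivative along $(\mathrm I_\eta)$ on $\BB\cap\{|U|=H\}$. So $t_1$ is the first time when $|U|=H$. The set of the triples $(t_0,\y_0,t_1)$ is compact, and the first assertion follows. Next we show that, for small $\eta$:
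\begin{enumerate}
\item passing solutions satisfy $|S|<R+1$ on $[t_0,t_1]$;
\item no datum with $U\ge2\kappa$ passes;
\item every path as in the statement contains a datum passing at a time $t_1\le t_*+L+1$.
\end{enumerate}
If 1 or 2 failed along a sequence $\eta_k\to0$, a limit solution would contradict Lemma \ref{block}.

Suppose that 3 fails for $\eta_k\to0$ and suitable paths. The solutions issuing from the $k$-th path form a continuum, and all these continua lie in one compact metric space. A subsequence converges in the Hausdorff distance to a continuum of solutions of \eqref{inner}. By Proposition \ref{key} and Lemma \ref{block}(b), one of them stays in the interior of $\BB$ until a time not later than $t_*+L$, and then leaves $\BB$ transversely through a point of $\OO$ with $|S|\le R$. Every curve close enough to it first leaves $\BB$ through $\OO$, before $t_*+L+1$. This is a contradiction.

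By 1 and transversality, the data passing at a time $t_1<T$ form a relatively open set. Start from the datum given by 3 and move along the path towards the end where $U\ge2\kappa$. By 2, we meet a first datum outside this open set. It passes by compactness, so it passes at time $T$.
\end{proof}

\section{Proof of the main results}\label{S5}

\subsection{Proof of Theorem \ref{main}}

Assume first \eqref{cases}. We choose the constants in this order: $\kappa$ as in \eqref{hyp}; $\Lambda,R,C_1$ from Proposition \ref{Pin}; $H,C_2$ from Proposition \ref{Pout}; $\delta,L$ from Proposition \ref{key}; then $K>C_1+C_2$ large; finally $\ep_0$ small. On a fixed closed ball containing $\BB$ in its interior we have $\|\q^\pm-\p\|\le\delta$. We extend $\q^\pm$ to the plane by radial retraction onto this ball, so that \S\ref{S4} applies.

Fix $\ep\le\ep_0$ and an admissible $\TT$. Consider the curvilinear rectangles
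\[
\QQ_j=\{(\tau,d)\mid a_j\le\tau\le b_j,\ |d-\MM^-(\tau)|\le C_2\varpi\}.
\]
They lie in the strip $|d|\le\varrho_0/2$. A path in $\QQ_j$ \emph{crosses} $\QQ_j$ if it joins the sides $\tau=a_j$ and $\tau=b_j$.

Let $j<k$. Put $t_{**}=a_j+\ell$, $t_*=b_j+\ell$, $T=b_k$. Since $\ell\le|\ln\ep|/|\la_s^+|$, condition \eqref{adm2} gives, for large $K$,
\begin{equation}\label{early}
t_*+L+1+\frac{|\ln\ep|}{\la_u^-}+C_2<a_k .
\end{equation}
For small $\eta$ we compose the maps of Propositions \ref{Pin}, \ref{Pmid} and \ref{Pout}:
\[
\Phi_{jk}:\ (\tau,d)\mapsto(\tau+\ell,\y(\tau+\ell))\mapsto(t_1,\y(t_1))\mapsto(\tau',d').
\]
The domain $\DD_{jk}$ consists of the points of $\QQ_j\cap\DD$ whose first image passes and for which $\tau'\in[a_k,b_k]$. It is compact, and $\Phi_{jk}:\DD_{jk}\to\QQ_k$ is continuous. We claim that
\begin{equation}\label{stretch}
\text{every path crossing $\QQ_j$ has a subpath in $\DD_{jk}$ whose image crosses $\QQ_k$.}
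\end{equation}
Indeed, on $\QQ_j$ the function $d+\MM^+(\tau)$ differs from $\MM(\tau)$ by at most $C_2\varpi$. By \eqref{adm1} we can apply Proposition \ref{Pin}(b), and then Proposition \ref{Pmid}. At one end of the resulting subpath $\tau'<a_k$, by \eqref{early}. At the other end $\tau'>t_1=b_k$. A further subpath satisfies \eqref{stretch}.

Let $j_0<\dots<j_m$. For every small $\eta$, repeated use of \eqref{stretch} gives a point of $\QQ_{j_0}$ at which $\Phi_{j_{m-1}j_m}\circ\dots\circ\Phi_{j_0j_1}$ is defined. Concatenate the corresponding arcs, and let $\eta\to0$ along a sequence for which the arcs and their end times converge. The inner arcs stay in $\BB$, where the equation was not altered by the retraction. So the limit is a solution $\x$ of \eqref{PS}.

This solution meets $\Om^0$ at times $\tau_{j_i}\in[a_{j_i},b_{j_i}]$, and $|\MM(\tau_{j_i})|\le(C_1+C_2)\varpi$ for $i<m$. For consecutive indices $j<k$ of the list we have
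\[
\x(t)=\begin{cases}
\ga(t-\tau_j)+O(\ep),&\tau_j\le t\le\tau_j+\ell,\\
O(\ep),&\tau_j+\ell\le t\le t_1,\\
\ga(t-\tau_k)+O(\ep),&t_1\le t\le\tau_k .
\end{cases}
\]
On the middle interval $\ga(t-\tau_j)$ and $\ga(t-\tau_k)$ are $O(\ep)$ too. Moreover $\tau_j+\ell\le T_{2j+1}\le T_{2k-1}\le t_1$ by \eqref{adm2}. The implicit constants do not depend on $K$. Hence, for large $K$, the conditions in $\mathbf{C_e}$ hold for $j_0<j<j_m$, with $\ee_j=1$ exactly at the indices of the list.

Given $\ee\in\EE$ and $n\ge1$, take the list formed by $\pm(n+1)$ and by the indices $|j|\le n$ with $\ee_j=1$. As $n\to\infty$, a subsequence of the solutions converges locally uniformly, together with the times $\tau_j$. The limit has property $\mathbf{C_e}$ and satisfies $|\MM(\tau_j)|\le K\varpi$.

If $\mu<0$, the condition $\p(t)\in P$ entered only through Lemma \ref{trap} and Proposition \ref{key}, on the intervals $[t_{**},t_*+L]$. This proves Remark \ref{window}.

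It remains to treat $c^-<0<\mu$. The function $\x(-t)$ solves a system of the same kind, with data $-G$, $-\f^\mp$ and $-\g(-t,\x,\ep)$. For this system $\n$, $\uu$, $l_\la^\pm$, $\mu$, $\NN$, $\p(t)$ and $\MM(\tau)$ are replaced by
\[
-\n,\quad-\uu,\quad-l_{-\la}^\mp,\quad-\mu,\quad-\NN,\quad-\p(-t),\quad\MM(-\tau).
\]
So its cone is $-\CC$ and it satisfies \eqref{cases}. The exponent $\varkappa$ is unchanged, and $(-T_{-j})$ is admissible with the intervals $[-b_{-j},-a_{-j}]$. The theorem follows. \qed

\subsection{Proof of Theorem \ref{nochaos}}

Let $\rho>0$ be small, to be fixed below independently of $\ep$. Choose $\theta_1$ so that, for $\theta\ge\theta_1$, the points $\ga(\pm\theta)$ lie in $B(\vec0,\rho/2)$ and their directions are close to those of $\z^\pm$. Let $L^0$ be a short arc of $\Om^0$ around $\ga(0)$. By \assump{K}, along any compact arc of $\ga$ the solutions are unique and depend continuously on the data and on $\ep$, uniformly in the initial time.

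Suppose that a solution stays in $B(\bs\Gamma,\beta)$ between two consecutive crossings of $L^0$, at times $\tau<\tau'$. Put $t'=\tau+\theta_1+2$ and $t''=\tau'-\theta_1-2$. If $\beta$ and $\ep$ are small, then $t'<t''$, and $\x(t')$, $\x(t'')$ are close to $\ga(\theta_1+2)$, $\ga(-\theta_1-2)$. Thus, for some $c>0$,
\begin{equation}\label{ends}
\n^*\y(t')>0,\quad S(t')\le-c/\ep,\qquad\n^*\y(t'')<0,\quad U(t'')\ge c/\ep .
\end{equation}
Moreover $\|\x(t)\|<\rho$ on $[t',t'']$. Otherwise $\x(t)$ would be $\beta$-close to some $\ga(\theta)$ with $|\theta|<\theta_1$, and the solution would cross $L^0$ within time $\theta_1+1$ of $t$. We show that such an arc cannot exist.

\emph{Case $\n^*\p_0>0$.} For small $\delta$, $\rho$ and $\ep$, the function $(\na G)^*\g$ has a positive lower bound in $B(\vec0,\rho)$. At the point of $\Om^0\cap B(\vec0,\rho)$ corresponding to $w\uu$, the number $(\na G)^*\f^\pm$ has the sign of $c^\pm w$. So the lower field points upwards for $w\le0$, and the upper field points upwards for $w\ge0$. This is the mirror image of \eqref{normal}. As in Lemma \ref{trap}, the solution cannot leave $\{\n^*\y>0\}\cup\{w\uu\mid w\le0\}$, which contradicts \eqref{ends}.

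\emph{Case $\n^*\p_0\le0$, $\NN(\p_0)<0$.} We first find $z\in\R$ at which the three functions
\[
\varphi_+(z)=\la_s^+z+l_s^+(\p_0),\quad\varphi_0(z)=\mu z+l_\mu(\p_0),\quad\varphi_-(z)=\la_u^-z+l_u^-(\p_0)
\]
are negative. Put $w_\pm=-\n^*\p_0/c^\pm$, so that $w_-\le w_+$. By \eqref{forms},
\[
\varphi_+-\varphi_0=(\mu-\la_s^+)(w_+-z),\qquad\varphi_--\varphi_0=(\la_u^--\mu)(z-w_-),
\]
and $\varphi_0(w_\pm)=l_0^\pm(\p_0)$.
\begin{itemize}
\item If $\mu\le\la_s^+$, then $\NN$ is a positive multiple of $l_0^-$, and we take $z=w_-$.
\item If $\mu\ge\la_u^-$, then $\NN$ is a positive multiple of $l_0^+$, and we take $z=w_+$.
\item Otherwise there is $z\in[w_-,w_+]$ with $\varphi_+(z)=\varphi_-(z)\ge\varphi_0(z)$. The common value is negative, because $\varphi_+/|\la_s^+|+\varphi_-/\la_u^-=\NN(\p_0)$.
\end{itemize}

In the region corresponding to $B(\vec0,\rho)$ we have $\|\q^\pm\|\le C+C\rho^\alpha\|\y\|$. Consider
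\[
W^+=\{\n^*\y>0,\ U\ge\max\{2|S|,R_1\}\},\quad W^-=\{\n^*\y<0,\ -S\ge\max\{2|U|,R_1\}\}.
\]
If $\rho$ is small and $R_1$ is large, \eqref{US} gives $\dot U\ge\la_u^+U/2$ and $\frac{d}{dt}|S|\le\la_u^+U/8$ near $W^+$. So the arc cannot leave $W^+$ in forward time. Symmetrically, it cannot leave $W^-$ in backward time. By \eqref{ends}, it meets neither set.

Let $Z=S$ on the closed upper half-plane and $Z=U$ on the closed lower one. Since $U\ge S$ everywhere, the set $\{|Z-z|\le1\}\setminus(W^+\cup W^-)$ is bounded, independently of $\ep$. On it $\|\q^\pm-\p_0\|\le\delta+O(\varpi)$, so \eqref{US} and \eqref{slide} give, almost everywhere,
\[
\dot Z\le\max\{\varphi_+(z),\varphi_0(z),\varphi_-(z)\}+C(|Z-z|+\delta)+O(\varpi),
\]
with $C$ independent of $\g$. For small $\delta$ and $\ep$ we conclude that $\dot Z<0$ a.e.\ where $Z$ is close to $z$. But by \eqref{ends} $Z$ goes from below $z-1$ to above $z+1$, a contradiction. \qed

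\subsection{Proof of Theorem \ref{iff}}

Sufficiency is Theorem \ref{main}. Let $\p_0\in P\setminus\CC$, so that \assump{F2} fails. Choose a smooth field $\vec b(\x)$ supported near $\ga(1)$ and away from $\vec0$, with $\f^+\wedge\vec b$ non-negative and positive at $\ga(1)$, and with $\vec b(\ga(\theta))=\vec0$ for $|\theta-1|\ge1/2$. The Melnikov function of $\vec b(\x)\sin t$ is a non-zero sinusoid. After multiplying $\vec b$ by a large constant, $\p_0+\vec b(\x)\sin t$ satisfies \assump{P1}.

There are vectors $\p_k\to\p_0$, each of which strictly reverses one of the inequalities in \eqref{cone}. Consider the perturbation $\p_k+\vec b(\x)\sin t$, and property $\mathbf{C_e}$ with $K\le k$. If $\n^*\p_k>0$ or $\NN(\p_k)<0$, Theorem \ref{nochaos} excludes $\ee\equiv1$ for all small $\ep$. If $\mu=0$ and $l_\mu(\p_k)>0$, then $\ee\equiv0$ is excluded for all small $\ep$. Indeed, along a solution with $\|\x\|\le k\ep$ on $\R$, formula \eqref{forms} would give $\frac{d}{dt}l_\mu(\y)\ge l_\mu(\q)\ge l_\mu(\p_k)/2$ a.e., which is absurd.

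Pick such values $\ep_k$, decreasing to $0$, and a continuous function $\vec\pi(\ep)$ with $\vec\pi(\ep_k)=\p_k$ and $\vec\pi(0)=\p_0$. The perturbation $\g=\vec\pi(\ep)+\vec b(\x)\sin t$ satisfies \assump{G0}, \assump{P1} and $\p(t)\equiv\p_0$, but \eqref{PS} does not have Melnikov chaos. \qed

\section{Semi-conjugacy with the Bernoulli shift}\label{S6}

Since an initial point may not determine a solution, we work in the space of solutions, with the topology of locally uniform convergence. In the setting of Theorem \ref{main}, let $\ep\le\ep_0$ satisfy $3K\ep<\|\ga(0)\|$ and let $\TT$ be admissible. Denote by $\Sigma$ the set of the solutions which have property $\mathbf{C_e}$ for some $\ee\in\EE$. We need the following fixed point theorem.

\begin{knowntheorem}[\cite{PZ}]\label{PZthm}
Let $\QQ$ be homeomorphic to a square, with two opposite sides marked. Let $D\subset\QQ$ be compact and let $\Phi:D\to\QQ$ be continuous. If every path joining the marked sides has a subpath in $D$ whose image joins them, then $\Phi$ has a fixed point.
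\end{knowntheorem}

\begin{theorem}\label{shift}
The set $\Sigma$ is compact, and the map $\Psi:\Sigma\to\EE$, $\x\mapsto\ee$, is well defined, continuous and onto.

Suppose further that $\g$ is $\Pi$-periodic in $t$, and that $T_{j+2}=T_j+\Pi$, $a_{j+1}=a_j+\Pi$, $b_{j+1}=b_j+\Pi$. Then $\Psi$ semi-conjugates the homeomorphism $\x\mapsto\x(\cdot+\Pi)$ of $\Sigma$ to the Bernoulli shift. Every non-zero $m$-periodic sequence is the image of an $m\Pi$-periodic solution.
\end{theorem}

\begin{proof}
The elements of $\Sigma$ are uniformly bounded and uniformly Lipschitz. Limits of solutions are solutions, and the conditions in $\mathbf{C_e}$ are closed. So $\Sigma$ is compact. The maximum of $\|\x\|$ on $[T_{2j-1},T_{2j+1}]$ is at most $K\ep$ if $\ee_j=0$, and exceeds $2K\ep$ if $\ee_j=1$. Hence $\ee_j$ is a locally constant function of $\x$. Surjectivity is Theorem \ref{main}, and in the periodic case translation by $\Pi$ shifts the indices by one.

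Let $\ee$ be $m$-periodic with $\ee_j=1$. As in \S\ref{S5} we may assume \eqref{cases}. Compose the maps $\Phi$ along the indices from $j$ to $j+m$ at which $\ee$ equals $1$, and identify $\QQ_{j+m}$ with $\QQ_j$ by translation. By \eqref{stretch} and Theorem \ref{PZthm}, the composition has a fixed point for each small $\eta$. Letting $\eta\to0$ we find a solution with $\x(\tau_j+m\Pi)=\x(\tau_j)$. Its periodic extension has property $\mathbf{C_e}$.
\end{proof}

\section{Examples}\label{S7}

Let $\Om=B(\vec0,2)$, $G(\x)=x_2$ and $Y^\pm=x_2\mp x_1(1-x_1)$. For $\la>0$ and $b\ne-2$ put
\begin{equation}\label{fam}
\begin{aligned}
f_1^+&=-\la x_1,& f_2^+&=Y^++(1-2x_1)f_1^+,\\
f_1^-&=x_1+bY^-,\qquad& f_2^-&=-Y^--(1-2x_1)f_1^- .
\end{aligned}
\end{equation}
For $\ep=0$ we have $\dot Y^\pm=\pm Y^\pm$. The parabolas $Y^\pm=0$ carry a homoclinic trajectory, with $\gamma_1(t)=e^t$ for $t\le0$ and $\gamma_1(t)=e^{-\la t}$ for $t\ge0$. Here $\la_u^\pm=1$, $\la_s^+=-\la$, $\la_s^-=-1$, and
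\[
\uu=(-1,0),\qquad\A^+\uu=(\la,1+\la),\qquad\A^-\uu=(-1-b,2+b).
\]
So \assump{F0}, \assump{F1} and \assump{K} hold, and \assump{F2} holds exactly when $b>-2$. The traces of $\bs{f_x^+}$ and $\bs{f_x^-}$ are $1-\la$ and $0$, and \eqref{mel} becomes
\[
\MM(\tau)=\int_\R e^{-|\theta|}\big[(1-2\gamma_1(\theta))\,g_1-\sign(\theta)\,g_2\big]\,d\theta ,
\]
with $\g$ evaluated at $(\tau+\theta,\ga(\theta),0)$. In these examples $\y=\x/\ep$.

\begin{example}\label{ex1}
Take $\la=1$, $b=-4$ and $\g=(p_1,\ p_2+x_1\sin t)$.
\end{example}

Condition \assump{F2} fails. We find $\mu=-2$ and $l_0^-(\y)=-y_1-\frac32y_2$, so
\[
\CC=\{p_2<0,\ 2p_1+3p_2<0\}.
\]
The Melnikov function is $-\frac25\cos\tau$ for every $\p$. Yet there is chaos for $\p\in\CC$, while for $\p\notin\overline{\CC}$ no solution makes two consecutive loops near $\bs\Gamma$.

This chaos need not involve sliding. Let $\p=(0,-1)$, let $\ee$ have infinitely many $1$s in both directions, and let $\TT$ be $(K',\ep)$-admissible with $K'$ large. Consider the solution built in \S\ref{S5} between two consecutive loops. In $\Om^+$ we have $x_1(t)=x_1(\tau_j)e^{\tau_j-t}>0$, so the first contact with the line takes place in $\RR$, at the transition time $\TTT$. From then on $l_0^-(\y)$ grows with speed at least $1$ while $\y\in\BB$. Hence $t_1-\TTT$ is bounded, and \eqref{adm2} gives $y_1(\TTT)\le Ce^{-2K'}<1/4$.

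On the line the two normal velocities are $\mp2y_1-1+o(1)$, so this contact is a transverse crossing. A return to the line before $t_1$ would occur at a point with $y_1=-l_0^-(\y)<1/4$. This is impossible, since the lower field points downwards there. So these chaotic solutions are solutions in the stricter sense of \cite{CFP} as well.

Finally take $\g=(0,\ \sin\omega t+x_1\sin t)$, for which $\p(t)$ has zero mean and
\[
\MM(\tau)=-\frac25\cos\tau-\frac{2\omega}{1+\omega^2}\cos\omega\tau .
\]
The forcing stays in $P=\{0\}\times[-1,-\frac12]\subset\CC$ on intervals of length $2\pi/(3\omega)$, and $K$ does not depend on $\omega$. If $\omega>0$ is small, then for every small $\ep$ we can choose intervals $[a_j,b_j]=[n_j\pi,(n_j+1)\pi]$ as in Remark \ref{window}. For such a choice all the sequences $\ee$ are realized.

\begin{example}\label{ex2}
Take $\la=2$, $b=0$ and $\g=(0,\ k+x_1\sin t)$, with $k=\pm1$.
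\end{example}

Now \assump{F2} holds, \assump{G} fails, $\varkappa=1/2$, and $\MM(\tau)=(\sin\tau-3\cos\tau)/10$ has simple zeros. Theorem \ref{main} applies. We show that three natural strengthenings of it are false.

\emph{The sequence does not determine the solution.} For $k=-1$ the points $(0,\pm\ep)$ are two equilibria, and both correspond to $\ee\equiv0$. So the uniqueness expected in \cite[Remark 2.10]{CFP} cannot hold without \assump{G}.

\emph{Sliding cannot be avoided.} Let $k=1$. As $\ep\to0$, system \eqref{inner} tends to
\begin{equation}\label{lim}
\dot{\y}=(-2y_1,\ 1-3y_1+y_2)\ \text{ if }y_2>0,\qquad\dot{\y}=(y_1,\ 1-2y_1-y_2)\ \text{ if }y_2<0 .
\end{equation}
A solution can leave the line upwards only where $y_1\le1/3$, and downwards only where $y_1\ge1/2$. The equation for $y_1$ then makes these inequalities strict, so the solution never returns. Moreover no bounded half-trajectory stays in an open half-plane, since it would tend to an equilibrium lying in the opposite one.

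Hence a solution bounded on $\R$ always slides. The sliding equation is $\dot y_1=7y_1-3$, so the only such solution is $(3/7,0)$. Near this point both fields are directed towards the line. By compactness, for small $\ep$ every solution with property $\mathbf{C_e}$ slides during part of each interval $[T_{2j-1},T_{2j+1}]$ with $\ee_j=0$.

\emph{The exponent $\varkappa$ cannot be raised.} Let $k=1$, $\ee_0=1$, and $\ee_j=0$ for $j\ne0$. Let $\x$ have property $\mathbf{C_e}$, with any fixed $K$, and write $\tau=\tau_0$. Then $\x(t)=\ga(t-\tau)+O(\ep)$ on $\R$. Fix $\Lambda$ large and let $e^{-2\ell}=\Lambda\ep$. As in Lemma \ref{side}, the solution is in $\Om^-$ on $[\tau+\ln(\Lambda\ep),\tau[$ and in $\Om^+$ on $]\tau,\tau+\ell]$. There
\[
\dot Y^\pm=\pm Y^\pm+\ep(1+x_1\sin t),
\]
and $Y^+=-Y^-$ at $t=\tau$. Integrating over the two intervals we get
\[
\MM(\tau)=-\sqrt{\Lambda\ep}\,\big[y_2(\tau+\ell)-y_1(\tau+\ell)+1\big]+O(\ep).
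\]
Suppose that $\MM(\tau)=o(\sqrt\ep)$ along a sequence $\ep\to0$. Then a subsequence of $\y(\tau+\ell+\cdot)$ converges to a solution of \eqref{lim} which starts at $(\Lambda,\Lambda-1)$ and is bounded in the future. But the solution from this point follows $y_2=y_1-1$ down to $(1,0)$, enters the lower half-plane, and is unbounded. Therefore $|\MM(\tau_0)|\ge c\sqrt\ep$ for some $c>0$ and all small $\ep$. The distance of $\tau_0$ from the zeros of $\MM$ is thus at least of order $\ep^\varkappa$, which matches the upper bound in Remark \ref{compare}.

\end{document}
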